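\documentclass[journal, onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\KL}[2]{D_{\mathrm{KL}} \bigl( #1 \,\|\, #2 \bigr)}

\begin{document}

\title{A short proof of the risk formula for shrinkage priors on complex-valued Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Oda and Komaki on the second-order Kullback--Leibler risk of Bayesian predictive power spectral densities whose priors are built from an eigenfunction of the Laplace--Beltrami operator.
An integration by parts in the parameter turns the difference of two losses into a divergence, and the divergence passes through the expectation.
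Connection coefficients, Hermite polynomials, and the bias of the maximum likelihood estimator are not needed.
Furthermore, for autoregressive moving average processes with known innovation variance, we show that no asymptotic expansion has to be assumed: it suffices that the two predictive densities exist.
\end{abstract}

\section{Introduction}

We consider the prediction of a stationary, complex-valued, circular-symmetric Gaussian process with mean zero.
Let $\{S_t\}_{t \in \Theta}$ be a family of power spectral densities indexed by an open set $\Theta \subset \mathbb{C}^p$.
An observation $z \in \mathbb{C}^N$ has the density
\begin{align}
  p_t(z) := \frac{e^{-z^* \Sigma_t^{-1} z}}{\det \Sigma_t}, \qquad
  [\Sigma_t]_{jk} := \int_{-\pi}^{\pi} S_t(\omega)\, e^{\sqrt{-1}(j-k)\omega} \,d\omega ,
\end{align}
where Lebesgue measure is normalized by $\int e^{-|z|^2} dz = 1$.
For a possibly improper prior $\pi$, the Bayesian predictive power spectral density $\hat{S}_{\pi}$ is the posterior mean of $S_t$.
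We say that it exists if, for all large $N$ and all $z$, the posterior is proper and $\hat{S}_{\pi}$ is integrable in $\omega$.
With $d\mu := d\omega / 2\pi$, the risk of a predictive density $\hat{S}$ at the true parameter $\theta$ is
\begin{align}
  R(\hat{S} \mid \theta) := E_{\theta} \bigl[ \KL{S_{\theta}}{\hat{S}} \bigr], \qquad
  \KL{S}{\hat{S}} := \int \Bigl( \frac{S}{\hat{S}} - 1 - \log \frac{S}{\hat{S}} \Bigr) d\mu .
\end{align}

The prior affects the risk at the order $N^{-2}$.
For the i.i.d.\ case, this term was calculated in \cite{komaki1996, hartigan1998, aslan2006}; it is written with the Laplacian of the Fisher metric in \cite{komaki2006} and, for Bayes estimators, in divergence form in \cite{hartigan2012}.
Real-valued autoregressive moving average (ARMA) processes were treated in \cite{tanaka2011}.
Oda and Komaki \cite{oda2020} carried the calculation over to complex-valued processes, and obtained in their Main Theorem an explicit risk difference for priors built from an eigenfunction of the Laplacian.
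Their proof expands each predictive density by means of tensorial Hermite polynomials and then follows \cite{tanaka2011}, where each risk is expanded in terms of the skewness tensor, two affine connections, and the bias of the maximum likelihood estimator.
All three cancel from the final formula.

We propose to calculate the difference directly.
Our goal is the symmetric formula
\begin{align}
  R(\hat{S}_{\pi_1} \mid \theta) - R(\hat{S}_{\pi_2} \mid \theta)
  = \frac{1}{N^2} \Bigl( \dv_{\sqrt{\pi_1 \pi_2}} \, \grad \log \frac{\pi_1}{\pi_2} \Bigr) (\theta) + O \bigl( N^{-\frac{5}{2}} \bigr),
  \label{formula:symmetric}
\end{align}
where $\dv_{\pi}$ is the divergence with respect to the density $\pi$ and $\grad$ is the gradient of the Fisher metric.
The idea is as follows.
Regarded as a function of $\theta$, the difference of the two losses has posterior mean zero, up to a negligible error, under the prior $\pi = \sqrt{\pi_1 \pi_2}$.
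A function with posterior mean zero is a divergence $\dv_{\pi p} X$ with respect to the posterior.
Differentiation under the integral sign gives $E_{\theta}[\dv_{\pi p} X] = \dv_{\pi} E_{\theta}[X]$, so only the leading term of $X$ has to be identified.

Formula (\ref{formula:symmetric}) is a rearrangement of the known one; our contribution is its proof, and several ingredients are classical.
Removing a score by integration by parts goes back to \cite{stein1981}.
Posterior expansions were derived from Stein's identity in \cite{woodroofe1992, weng2010}, and a weighted divergence of the kind in Lemma \ref{lemma:posterior} appears in \cite{rosa2026}.
Dividing by the gradient of the exponent and integrating by parts is a standard device in the method of stationary phase \cite[Section 7.7]{hormander1983}.
The shrinkage argument \cite{mukerjee2000} also obtains frequentist expansions from posterior ones, but it does so through an auxiliary prior that degenerates at $\theta$, which we do not use.

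The paper proceeds as follows.
In Section \ref{section:restricted}, we state (\ref{formula:symmetric}) for priors restricted to a small ball.
Section \ref{section:tails} removes the restriction for ARMA processes.
In Section \ref{section:main}, we state the Main Theorem and compare its hypotheses with those of \cite{oda2020}.
Section \ref{section:ar} applies it to autoregressive processes.

\section{Bayesian predictive power spectral densities for restricted priors}
\label{section:restricted}

We first fix the notation.
Throughout, $S_t(\omega)$ is positive and smooth in $(t, \omega) \in \Theta \times (\mathbb{R}/2\pi\mathbb{Z})$, as it is for causal and invertible ARMA processes.
We use real coordinates $t^1, \cdots, t^d$, where $d = 2p$, and write $\nabla = (\partial_1, \cdots, \partial_d)$.
The Fisher information matrix $g(t) := \int (\nabla \log S_t)(\nabla \log S_t)^{\top} d\mu$ is assumed to be invertible.
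We set
\begin{align}
  \grad f := g^{-1} \nabla f, \qquad
  \dv_{\pi} W := \pi^{-1} \, \nabla \cdot (\pi W) = \nabla \cdot W + W \cdot \nabla \log \pi .
  \label{definition:div}
\end{align}
The Jeffreys prior is $\pi_J \propto \sqrt{\det g}$, and the Laplacian is $\Delta = \dv_{\pi_J} \grad$.
The true parameter $\theta$ is fixed.
The positive constants $c, C$ and the constants implied by $O(\cdot)$ never depend on $N$, $z$, or $\omega$.

Let $l(t) := \log p_t(z)$.
The data enter only through the normalized score $Y := N^{-1} \nabla l$, a random vector field on $\Theta$.
Its limit under the parameter $\tau$ is
\begin{align}
  y_{\tau}(t) := - \nabla_t \KL{S_{\tau}}{S_t} = \int (S_{\tau} - S_t) \frac{\nabla S_t}{S_t^2} \,d\mu ,
\end{align}
which satisfies $y_{\tau}(\tau) = 0$ and $\nabla y_{\tau}(\tau) = -g(\tau)$.
Let $B \subset \Theta$ be a closed ball centered at $\theta$, so small that $-\nabla y_{\theta}$ is positive definite on $B$.
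Let $\mathcal{C}$ be the Banach space of $C^4$ gradient vector fields on $B$, and put $\rho := \| Y - y_{\theta} \|_{\mathcal{C}}$.
The following routine estimates, proved in Appendix \ref{section:score}, are all that we need from the process.

\begin{lemma}
  \label{lemma:score}
  We have $E_{\theta}[\rho^q] = O(N^{-q/2})$ for every $q \geq 1$, and
  \begin{align}
    E_{\theta} \bigl[ \partial_{\nu} l(\theta) \, Y \bigr] = \frac{\partial y_{\tau}}{\partial \tau^{\nu}} \Big|_{\tau = \theta} + O(N^{-1})
    \quad \text{in } \mathcal{C}.
    \label{formula:score}
  \end{align}
\end{lemma}

Let $\mathcal{U} \subset \mathcal{C}$ be a small open ball centered at $y_{\theta}$.
Every $y \in \mathcal{U}$ satisfies $-\nabla y \geq cI$ on $B$.
By the implicit function theorem, it has a zero $\hat{t} = \hat{t}(y)$, necessarily unique, with $|\hat{t} - \theta| \leq C \| y - y_{\theta} \|_{\mathcal{C}}$; we take $\mathcal{U}$ so small that $\hat{t}$ stays away from $\partial B$.
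For a function $f$ on $B$, we define the vector field
\begin{align}
  W_f(t) := \Bigl( - \int_0^1 \nabla y(t_r) \,dr \Bigr)^{-1} \int_0^1 \nabla f(t_r) \,dr,
  \qquad t_r := \hat{t} + r (t - \hat{t}).
  \label{definition:W}
\end{align}
Note that $\| W_f \|_{C^{k-1}} \leq C \| f \|_{C^k}$ for $1 \leq k \leq 4$.
Because $\nabla y$ is symmetric, the fundamental theorem of calculus, applied to $y$ and to $f$, gives the exact identity
\begin{align}
  f(\hat{t}) - f(t) = y(t) \cdot W_f(t).
  \label{formula:hadamard}
\end{align}

Let $\pi$ be smooth and positive on $B$.
We write $E^{\pi}$ for the posterior mean based on the restriction of $\pi$ to $B$, and set $\hat{S}^B_{\pi} := E^{\pi}[S_t]$.

\begin{lemma}
  \label{lemma:posterior}
  If $Y \in \mathcal{U}$, then, with $y = Y$ in (\ref{definition:W}),
  \begin{align}
    E^{\pi}[f] = f(\hat{t}) + \frac{1}{N} (\dv_{\pi} W_f)(\hat{t}) + O \bigl( N^{-2} \| f \|_{C^4} \bigr).
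  \end{align}
\end{lemma}

\begin{IEEEproof}
  By (\ref{formula:hadamard}),
  $\nabla \cdot (\pi e^{l} W_f) = \pi e^{l} \bigl( \dv_{\pi} W_f + N f(\hat{t}) - N f \bigr)$.
  Since $l(\hat{t}) - l(t)$ lies between $cN|t - \hat{t}|^2$ and $CN|t - \hat{t}|^2$, the posterior density is $O(e^{-cN})$ on $\partial B$.
  Hence the divergence theorem yields
  \begin{align*}
    E^{\pi}[f] = f(\hat{t}) + N^{-1} E^{\pi}[\dv_{\pi} W_f] + O \bigl( e^{-cN} \| f \|_{C^1} \bigr).
  \end{align*}
  In particular, $E^{\pi}[f] = f(\hat{t}) + O(N^{-1} \| f \|_{C^2})$.
  Apply this last estimate to $\dv_{\pi} W_f$ in place of $f$.
\end{IEEEproof}

The two lemmas lead to the next proposition, which is proved in Appendix \ref{proof:main}.

\begin{prop}
  \label{proposition:local}
  For any priors $\pi_1, \pi_2$ that are smooth and positive on $B$, formula (\ref{formula:symmetric}) holds with $\hat{S}^B_{\pi_1}, \hat{S}^B_{\pi_2}$ in place of $\hat{S}_{\pi_1}, \hat{S}_{\pi_2}$.
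\end{prop}

\section{Tails of the posterior for complex-valued ARMA processes}
\label{section:tails}

We say that \emph{the tails are negligible at $\theta$} for $\pi_1, \pi_2$ if, for every sufficiently small ball $B$ centered at $\theta$, restricting both priors to $B$ changes $R(\hat{S}_{\pi_1} \mid \theta) - R(\hat{S}_{\pi_2} \mid \theta)$ by $O(N^{-5/2})$.

By an \emph{ARMA family} we mean a family of the form
\begin{align}
  2\pi S_t(\omega) = F_t(\omega) := \bigl| b_t(e^{-\sqrt{-1}\,\omega}) \big/ a_t(e^{-\sqrt{-1}\,\omega}) \bigr|^2 ,
\end{align}
where $a_t, b_t$ are polynomials of degree at most a fixed $m \geq 1$, with constant term $1$ and no zeros in the closed unit disk.
Thus the innovation variance is $1$, as in the K\"ahler parameter spaces considered in \cite{oda2020}.
We also require identifiability: if $S_{t_n} \to S_{\theta}$ almost everywhere, then $t_n \to \theta$.
For the full ARMA model parameterized by its coefficients, this follows from the usual assumption that the two characteristic polynomials have no common root.

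\begin{prop}
  \label{proposition:tails}
  Let $\pi$ be a positive continuous prior on an ARMA family, and suppose that $\hat{S}_{\pi}$ exists.
  Then $R(\hat{S}_{\pi} \mid \theta) = R(\hat{S}^B_{\pi} \mid \theta) + O(e^{-cN})$.
\end{prop}

The proof is given in Appendix \ref{proof:tails}.

\section{Main Theorem}
\label{section:main}

Suppose now that $\Theta$ is K\"ahler.
In terms of the Wirtinger derivatives, with summation over $i, j = 1, \cdots, p$, we then have
\begin{align}
  \Delta = 2 g^{i \bar{j}} \partial_i \partial_{\bar{j}}, \qquad
  \nabla f \cdot \grad f = 2 g^{i \bar{j}} (\partial_i f)(\partial_{\bar{j}} f)
  \label{formula:kaehler}
\end{align}
for real-valued $f$.
This is the only use that we make of the complex structure.

\begin{thm}[Main Theorem; cf.\ Theorem IV.1 of \cite{oda2020}]
  \label{theorem:main}
  Let $\Theta \subset \mathbb{C}^p$ be a K\"ahler parameter space with invertible Fisher information matrix, and let $\phi$ be a positive continuous function on $\Theta$ with $\Delta \phi = -K \phi$, where $K > 0$.
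  For $\kappa_1, \kappa_2 \in \mathbb{R}$, put $\pi_1 := \phi^{1 - \kappa_1} \pi_J$ and $\pi_2 := \phi^{1 - \kappa_2} \pi_J$, and suppose that $\hat{S}_{\pi_1}$ and $\hat{S}_{\pi_2}$ exist.
  Then
  \begin{align}
    R(\hat{S}_{\pi_1} \mid \theta) - R(\hat{S}_{\pi_2} \mid \theta)
    = \frac{(\kappa_1 - \kappa_2) K + (\kappa_1^2 - \kappa_2^2) \, g^{i \bar{j}} (\partial_i \log \phi)(\partial_{\bar{j}} \log \phi)}{N^2}
    + O \bigl( N^{-\frac{5}{2}} \bigr)
    \label{formula:main}
  \end{align}
  at every $\theta$ at which the tails are negligible.
  For an ARMA family, (\ref{formula:main}) holds at every $\theta \in \Theta$.
\end{thm}

The statement in \cite{oda2020} assumes, instead of negligible tails, that the predictive densities have expansions around the maximum likelihood estimator with remainders $O_P(N^{-3/2})$.
These expansions are derived there for ARMA processes, by replacing the posterior with its local approximation, and expectations are then taken term by term.
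A bound in probability does not control a risk, so a condition on the discarded part is implicit in that argument.
Negligibility of the tails is the weakest such condition, because by Proposition \ref{proposition:local} it is also necessary for (\ref{formula:main}).
For ARMA families we prove it, so that the assumption on expansions is dropped altogether.
For other families it remains a hypothesis, and we do not claim that it follows from an expansion in probability.

\section{Shrinkage priors on $\mathrm{AR}(p; \mathbb{C})$}
\label{section:ar}

For autoregressive processes with characteristic roots $\xi^1, \cdots, \xi^p$, it is shown in \cite{oda2020} that $\phi = \prod_{i,j} (1 - \xi^i \bar{\xi}^j)$ is an eigenfunction with $K = p(p+1)$, and that $\phi^{1-\kappa} \pi_J$ is proper for $\kappa < 1$.
These priors are symmetric in the roots, so we may parameterize by the coefficients.
In an ARMA family, $p_t(z) \int F_t \,d\mu \leq 1$ by (\ref{formula:szego}) below, so $\hat{S}_{\pi}$ exists for every proper prior.
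Therefore, (\ref{formula:main}) holds for all $\kappa_1, \kappa_2 < 1$ without further assumptions.

The Jeffreys prior, $\kappa = 1$, requires care.
For $p = 1$, the factor $1 - |\xi|^2$ in the likelihood cancels $\pi_J = (1 - |\xi|^2)^{-1}$, and the posterior density is bounded below on the unit disk.
Since $\int_{|\xi| < 1} |1 - \xi e^{-\sqrt{-1}\,\omega}|^{-2} d\xi = \infty$, the density $\hat{S}_{\pi_J}$ is infinite.
Thus the range $\kappa < 2$ in Appendix G of \cite{oda2020} ensures only that the posterior is proper.
By Propositions \ref{proposition:local} and \ref{proposition:tails}, the improvement $2p(p+1)/N^2$ of the prior with $\kappa = -1$ does hold against any proper, positive, continuous prior that is proportional to $\pi_J$ near $\theta$.

\appendices

\bigskip
Appendix \ref{section:score} proves the estimates for the score, and Appendix \ref{proof:main} proves the Main Theorem.
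Appendix \ref{proof:tails} is needed only for the last sentence of the theorem, which removes a hypothesis of \cite{oda2020}.

\section{Estimates for the score}
\label{section:score}

Here, we prove Lemma \ref{lemma:score}.
The trace approximation is well known \cite{grenander1958, taniguchi1983}, and we include its short proof.
Let $T(F) = T_N(F)$ be the $N \times N$ matrix with entries $\int F e^{\sqrt{-1}(j-k)\omega} d\mu$, so that $\Sigma_t = T(2\pi S_t)$.
Its operator norm is at most $\sup |F|$, its trace is $N \int F d\mu$, and $T(F) \geq (\inf F) I$ for real $F$.
Write $A \equiv A'$ if the trace norm of $A - A'$ is bounded in $N$.
For $F = e^{\sqrt{-1} j \omega}$ and $G = e^{\sqrt{-1} k \omega}$, the matrix $T(FG) - T(F)T(G)$ has at most $|j|$ nonzero entries, each equal to $1$.
Summing Fourier series, and then taking $G = 1/F$, we obtain
\begin{align}
  T(F) T(G) \equiv T(FG), \qquad T(F)^{-1} \equiv T(1/F) \quad \text{if } F > 0,
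  \label{formula:toeplitz}
\end{align}
uniformly over compact families of smooth functions.

\begin{IEEEproof}[Proof of Lemma \ref{lemma:score}]
  With $A_{\nu}(t) := \Sigma_t^{-1} (\partial_{\nu} \Sigma_t) \Sigma_t^{-1}$, we have
  \begin{align*}
    N Y_{\nu}(t) = z^* A_{\nu}(t) z - \tr \bigl( A_{\nu}(t) \Sigma_t \bigr), \qquad
    N E_{\tau}[Y_{\nu}(t)] = \tr \bigl( A_{\nu}(t) (\Sigma_{\tau} - \Sigma_t) \bigr).
  \end{align*}
  Apply the Leibniz rule and then (\ref{formula:toeplitz}).
  This shows that $E_{\tau}[Y(t)] - y_{\tau}(t)$ and each of its derivatives in $(\tau, t)$ are $O(N^{-1})$, uniformly on $B \times B$.
  Since $E_{\theta}[\partial_{\nu} l(\theta) Y] = \partial E_{\tau}[Y] / \partial \tau^{\nu}$ at $\tau = \theta$, we obtain (\ref{formula:score}).

  Each derivative of $A_{\nu}(t)$ is Hermitian, with operator norm bounded in $N$ and $t \in B$.
  After diagonalization, the corresponding derivative of $Y_{\nu} - E_{\theta}[Y_{\nu}]$ at $t$ is distributed as $N^{-1} \sum_{j=1}^N \lambda_j (e_j - 1)$, with bounded $\lambda_j$ and independent standard exponential variables $e_j$.
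  Its $q$-th absolute moment is therefore $O(N^{-q/2})$.
  For $q > d$, Sobolev's inequality bounds the $C^4$ norm on $B$ by the $L^q(B)$ norms of the derivatives of order at most $5$.
  This gives the bound on $E_{\theta}[\rho^q]$ for large $q$, and hence for all $q$.
\end{IEEEproof}

\section{Proof of the Main Theorem}
\label{proof:main}

\begin{IEEEproof}[Proof of Proposition \ref{proposition:local}]
  Put $\pi := \sqrt{\pi_1 \pi_2}$ and $h := \log (\pi_1 / \pi_2)$, and let
  \begin{align*}
    \Lambda := \KL{S_{\theta}}{\hat{S}^B_{\pi_1}} - \KL{S_{\theta}}{\hat{S}^B_{\pi_2}} .
  \end{align*}
  Note that $\Lambda$ is bounded, because $c \leq S_t \leq C$ on $B$.
  For $y \in \mathcal{U}$, define
  \begin{align*}
    u(\omega) := \nabla h(\hat{t})^{\top} \bigl( -\nabla y(\hat{t}) \bigr)^{-1} \nabla S_{\hat{t}}(\omega), \qquad
    f(t) := \int S_t \, \frac{u}{S_{\hat{t}}^2} \,d\mu, \qquad
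    X(t, y) := W_f(t).
  \end{align*}

  \emph{Step 1: $\Lambda$ is a divergence.}
  Suppose that $Y \in \mathcal{U}$, and take $y = Y$.
  By (\ref{definition:div}), $\dv_{\pi_1} W$ and $\dv_{\pi_2} W$ equal $\dv_{\pi} W \pm \frac{1}{2} W \cdot \nabla h$.
  Lemma \ref{lemma:posterior}, applied to $t \mapsto S_t(\omega)$, thus gives
  \begin{align*}
    \hat{S}^B_{\pi_1} = \hat{S}^B_{\pi} + \frac{u}{2N} + O(N^{-2}), \qquad
    \hat{S}^B_{\pi_2} = \hat{S}^B_{\pi} - \frac{u}{2N} + O(N^{-2}), \qquad
    \hat{S}^B_{\pi} = S_{\hat{t}} + O(N^{-1}).
  \end{align*}
  In particular, $\hat{S}^B_{\pi} - S_{\theta} = O(\rho + N^{-1})$.
  The derivative of $s \mapsto S_{\theta}/s + \log s$ is $(s - S_{\theta})/s^2$, so the midpoint rule, whose error is $O(N^{-3})$, yields
  \begin{align*}
    N^2 \Lambda = N \int \bigl( \hat{S}^B_{\pi} - S_{\theta} \bigr) \frac{u}{S_{\hat{t}}^2} \,d\mu + O(\rho + N^{-1})
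    = N \bigl( E^{\pi}[f] - f(\theta) \bigr) + O(\rho + N^{-1}).
  \end{align*}
  We evaluate $E^{\pi}[f] - f(\hat{t})$ by Lemma \ref{lemma:posterior} and $f(\hat{t}) - f(\theta)$ by (\ref{formula:hadamard}), and obtain
  \begin{align}
    N^2 \Lambda = \bigl( \dv_{\pi} X(\cdot, Y) \bigr)(\hat{t}) + \nabla l(\theta) \cdot X(\theta, Y) + O(\rho + N^{-1}).
    \label{formula:divergence}
  \end{align}

  \emph{Step 2: the divergence passes through the expectation.}
  The map $X$ does not depend on $N$, and it is of class $C^2$ near $(\theta, y_{\theta})$.
  Indeed, the evaluation maps $(t, y) \mapsto y(t), \nabla y(t)$ are $C^3$ on $(\operatorname{int} B) \times \mathcal{C}$ \cite[Section 2.4]{abraham1988}, and so is $\hat{t}(y)$ by the implicit function theorem; $X$ is built from them by smooth operations and integration over $r$ and $\omega$.
  Let $X'$ be the derivative of $X(\theta, \cdot)$ at $y_{\theta}$.
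  Shrinking $\mathcal{U}$ if necessary, we apply Taylor's formula to (\ref{formula:divergence}).
  Since $|\nabla l(\theta)| = N |Y(\theta) - y_{\theta}(\theta)| = O(N \rho)$, we have
  \begin{align*}
    N^2 \Lambda = \bigl( \dv_{\pi} X(\cdot, y_{\theta}) \bigr)(\theta)
    + \nabla l(\theta) \cdot \bigl( X(\theta, y_{\theta}) + X'(Y - y_{\theta}) \bigr)
    + O \bigl( N^{-1} + \rho + N \rho^3 + N^2 \rho^5 \bigr).
  \end{align*}
  The term $N^2 \rho^5$ is added so that this also holds when $Y \notin \mathcal{U}$, where $\rho \geq c$ and $\Lambda$ is bounded.
  By Lemma \ref{lemma:score}, the remainder has expectation $O(N^{-1/2})$.
  Using $E_{\theta}[\nabla l(\theta)] = 0$, formula (\ref{formula:score}), and the chain rule, we find
  \begin{align*}
    N^2 E_{\theta}[\Lambda]
    &= \bigl( \dv_{\pi} X(\cdot, y_{\theta}) \bigr)(\theta) + \sum_{\nu = 1}^d X'_{\nu} \Bigl( \frac{\partial y_{\tau}}{\partial \tau^{\nu}} \Big|_{\tau = \theta} \Bigr) + O \bigl( N^{-\frac{1}{2}} \bigr) \\
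    &= (\dv_{\pi} V)(\theta) + O \bigl( N^{-\frac{1}{2}} \bigr),
    \qquad \text{where } V(\tau) := X(\tau, y_{\tau}).
  \end{align*}

  \emph{Step 3: $V = \grad h$.}
  For $y = y_{\tau}$ with $\tau$ near $\theta$, we have $\hat{t} = \tau$ and $-\nabla y(\hat{t}) = g(\tau)$.
  Hence $u = \grad h(\tau) \cdot \nabla S_{\tau}$, and the definition of $g$ gives $\nabla f(\tau) = g(\tau) \grad h(\tau)$.
  By (\ref{definition:W}), $V(\tau) = g(\tau)^{-1} \nabla f(\tau) = \grad h(\tau)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{theorem:main}]
  The function $\phi$ is smooth by elliptic regularity.
  If the tails are negligible, Proposition \ref{proposition:local} gives (\ref{formula:symmetric}).
  Put $\kappa := (\kappa_1 + \kappa_2)/2$ and $Q := \nabla \log \phi \cdot \grad \log \phi$.
  Then $\sqrt{\pi_1 \pi_2} = \phi^{1 - \kappa} \pi_J$, $\log (\pi_1 / \pi_2) = (\kappa_2 - \kappa_1) \log \phi$, and $\Delta \log \phi = -K - Q$.
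  By (\ref{definition:div}),
  \begin{align*}
    \dv_{\sqrt{\pi_1 \pi_2}} \, \grad \log \frac{\pi_1}{\pi_2}
    = (\kappa_2 - \kappa_1) \bigl( \Delta \log \phi + (1 - \kappa) Q \bigr)
    = (\kappa_1 - \kappa_2)(K + \kappa Q),
  \end{align*}
  which is the numerator in (\ref{formula:main}) by (\ref{formula:kaehler}).
  For an ARMA family, the tails are negligible by Proposition \ref{proposition:tails}.
\end{IEEEproof}

\section{Negligibility of the tails for ARMA families}
\label{proof:tails}

Here, we prove Proposition \ref{proposition:tails} by bounding a fractional moment of the posterior odds, as in the consistency proofs of \cite{walker2004}.
We use the Szeg\H{o}--Kolmogorov bound on the one-step prediction error \cite{grenander1958}: for positive continuous $G$ and $N \geq 0$, with $\det T_0(G) := 1$,
\begin{align}
  \det T_{N+1}(G) \geq \det T_N(G) \cdot \exp \int \log G \,d\mu .
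  \label{formula:szego}
\end{align}
By Jensen's formula, $\int \log F_t \,d\mu = 0$.
Thus $\det \Sigma_t$ is nondecreasing in $N$ and is at least $\gamma(t) := \int F_t \,d\mu \geq 1$.
The existence of $\hat{S}_{\pi}$ at $z = 0$ for one sample size therefore gives
\begin{align}
  \int_{\Theta} \frac{\gamma(t) \, \pi(t)}{\det \Sigma_t} \,dt \leq C \quad \text{for all large } N.
  \label{formula:existence}
\end{align}
Put $\alpha := 1/(2m+1)$, $\beta := 1 - \alpha$, and
\begin{align*}
  x := \int_{\Theta \setminus B} \gamma(t) \, p_t(z) \, \pi(t) \,dt \Big/ \int_B p_t(z) \, \pi(t) \,dt .
\end{align*}

\emph{Step 1: the losses of $\hat{S}_{\pi}$ and $\hat{S}^B_{\pi}$ differ by at most $C x^{\beta}$.}
Splitting the posterior at $B$, we have $\hat{S}_{\pi} = (\hat{S}^B_{\pi} + H)/(1 + w)$, where $0 \leq w \leq x$, $H \geq 0$, and $\int H d\mu \leq x$.
Hence $\hat{S}_{\pi} \geq c/(1+x)$ and $\int |\hat{S}_{\pi} - \hat{S}^B_{\pi}| \,d\mu \leq Cx$.
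For $x \leq 1$, the claim follows because $s \mapsto S_{\theta}/s + \log s$ is Lipschitz on $[c/2, \infty)$.
For $x > 1$, it suffices to bound the loss of $\hat{S}_{\pi}$.
Jensen's inequality gives $\int \log \hat{S}_{\pi} \,d\mu \leq \log (Cx)$ and
\begin{align*}
  \int \hat{S}_{\pi}^{-1} d\mu \leq C x^{\beta} \int \hat{S}_{\pi}^{-\alpha} d\mu \leq C x^{\beta} \sup_t \int S_t^{-\alpha} d\mu .
\end{align*}
Since $|a_t| \leq 2^m$, factoring $b_t$ and applying H\"older's inequality bounds the last supremum by
$C \sup_{|\zeta| \leq 1} \int |1 - \zeta e^{-\sqrt{-1}\,\omega}|^{-2m\alpha} d\mu$, which is finite because $2m\alpha < 1$.

\emph{Step 2: $E_{\theta}[x^{\beta}] = O(e^{-cN})$.}
The closure of $\{ (a_t, b_t) \mid t \notin B \}$ in the space of coefficients is compact, and $x^{\beta}$ is subadditive.
It is thus enough to treat the part $x_{\mathcal{V}}$ of $x$ that comes from a small neighborhood $\mathcal{V}$ of a point $(a, b)$ of this closure.
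The polynomials $a, b$ have no zeros in the open unit disk, so $F := |b/a|^2$ satisfies $\int \log F d\mu = 0$.
By identifiability, $F \neq F_{\theta}$, and the strict concavity of the logarithm gives $\int \log (\alpha / F_{\theta} + \beta / F) \,d\mu > 0$.
Approximate $(|b|^2 + \delta)^{-1/2}$, for small $\delta > 0$, uniformly by a trigonometric polynomial, and multiply it by a power of $e^{-\sqrt{-1}\,\omega}$.
We obtain a polynomial $k$ with $|kb| < 1$ on the unit circle such that, for small $\eta > 0$,
\begin{align*}
  2\eta < \frac{\alpha}{\max F_{\theta}}, \qquad \int \log G \,d\mu > \eta,
  \qquad \text{where } G := \frac{\alpha}{F_{\theta}} + \beta |ka|^2 - 2\eta .
\end{align*}
Let $M_t$ and $M$ be the matrices of the filters $k a_t$ and $ka$, that is, $T(k a_t)$ and $T(ka)$ with the first $n := m + \deg k$ rows deleted.
Take $\mathcal{V}$ so small that $|k b_t| \leq 1$ and $M_t^* M_t \geq M^* M - \eta I$ whenever $(a_t, b_t) \in \mathcal{V}$.
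Then $M_t \Sigma_t M_t^* = T_{N-n}(|k b_t|^2) \leq I$, and hence $\Sigma_t^{-1} \geq M_t^* M_t \geq M^* M - \eta I$.
By (\ref{formula:existence}), the numerator of $x_{\mathcal{V}}$ is at most $C e^{-|Mz|^2 + \eta |z|^2}$.

For $t$ near $\theta$, we have $\Sigma_t \leq e^{\eta} \Sigma_{\theta}$ and $\Sigma_t^{-1} \leq \Sigma_{\theta}^{-1} + \eta I$, so the denominator is at least $c \, e^{-\eta N - \eta |z|^2} p_{\theta}(z)$.
Because $\det \Sigma_{\theta} \geq 1$, it follows that
\begin{align*}
  E_{\theta} \bigl[ x_{\mathcal{V}}^{\beta} \bigr] \leq C e^{\eta N} \int e^{-z^* A z} dz = \frac{C e^{\eta N}}{\det A},
  \qquad A := \alpha \Sigma_{\theta}^{-1} + \beta M^* M - 2\eta I .
\end{align*}
Both $A$ and $T(G)$ are at least $cI$, and $A \equiv T(G)$ by (\ref{formula:toeplitz}).
Therefore, by (\ref{formula:szego}),
\begin{align*}
  \log \det A \geq \log \det T(G) - C \geq N \int \log G \,d\mu - C .
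\end{align*}
Since $\int \log G \,d\mu > \eta$, this proves Step 2, and the two steps give Proposition \ref{proposition:tails}. \hfill\IEEEQED

\end{document}
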